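# Exact constants for robust aggregation of estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon, Lecué and Lerasle proved an oracle inequality, with leading constant larger than one, for choosing among $M$ regression estimators from heavy-tailed data with outliers. We first obtain leading constant one in their setting. For a hold-out sample of size $n$ with $k$ outliers, we then obtain, with probability $1-\delta$, the remainder

$$(1+o(1))\,\frac{\tau^2}{n}\Big(\sqrt{2\log M}+\sqrt{2\log(2/\delta)}+\sqrt k\Big)^2,$$

where $\tau$ is the noise level. The noise needs only a second moment. The first two constants are jointly minimax optimal, and the third is also optimal. The method also improves the $Q$-aggregation bound in Gaussian regression and attains Catoni's constant for multivariate mean estimation.

## 1. Background and results

### 1.1 Notation

Let $(X,Y)\sim P$, with $Y\in\mathbb R^d$ square integrable. Regression is the case $d=1$; larger $d$ is used only in Corollary 5. Write $\|\cdot\|_p$ for the $L_p(P)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $R(f)=\|Y-f(X)\|^2$.

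Given square-integrable candidates $f_1,\dots,f_M$ with $M\ge2$, let $f_*$ be one of smallest risk, and put
$$\mathcal E(f)=R(f)-R(f_*).$$
We use the following condition, with $\tau>0$ and $\chi\ge1$.

**Condition H.** For every $h=f_j-g$ with $g\in\operatorname{conv}(f_1,\dots,f_M)$,
$$\|h\|_4\le\chi\|h\|,\qquad \|(Y-f_*)\cdot h\|\le\tau\|h\|.$$

### 1.2 Previous results

**The theorem of Kwon, Lecué and Lerasle [1].** The candidates lie in a linear space $F$ with risk minimizer $f^\circ$. Put $\ell(f)=R(f)-R(f^\circ)=\|f-f^\circ\|^2$ and $\ell_*=\ell(f_*)$. Their assumption is
$$\|h\|_4\le\chi\|h\|,\qquad \|(Y-f^\circ)h\|\le\sigma\|h\|\qquad(h\in F).\tag{1}$$
By the triangle and Hölder inequalities, (1) implies Condition H with
$$\tau=\sigma+\chi^2\sqrt{\ell_*}.\tag{2}$$

There are $N$ observations, of which $k$ are outliers and the rest are i.i.d. from $P$. Each candidate is trained on its own subsample. Each pair of candidates is compared on $V$ disjoint blocks of size at least $N/(4V)$ that avoid both training subsamples, where $3k\le V\le N/8$. As in their proof, the non-outliers in these blocks are taken to be independent of the two candidates.

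With probability at least $1-M^2e^{-V/48}$, their selector satisfies, for all $\varepsilon>0$,
$$(1-a)\,\ell(f_{\hat m})\le(1+3a)\,\ell_*+\frac{128\sigma^2V}{\varepsilon N},\qquad a=8\chi^2\sqrt{2V/N}+2\sqrt2\,\varepsilon .\tag{3}$$
For small $\chi^4V/N$ and the best $\varepsilon$, this bounds $\mathcal E(f_{\hat m})$ by a multiple of $\tau\sqrt{\ell_*V/N}+\sigma^2V/N$.

**Optimal rates.** Procedures that combine candidates can avoid the square-root term. For bounded data, the optimal order of $\mathcal E$ is $\log(M/\delta)/n$ [2–6]; see [7] for a recent account. For heavy tails without outliers, this order was obtained by Mendelson [8] under integrability conditions on the candidates, and by Mourtada, Vaškevičius and Zhivotovskiy [9] when $\mathbb E[Y^2\mid X]$ is bounded. Oliveira and Resende [10] obtain the optimal order in the contamination level for convex classes. These results establish optimality up to constant factors.

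**Constants.** The best deviation bound I know is that of Dai, Rigollet and Zhang [11]. For fixed design and sub-Gaussian noise, $Q$-aggregation has remainder
$$4\sigma^2\log(M/\delta)/n.\tag{4}$$

Under finite variance, Catoni [12] attained the exact constant for estimating a real mean, with error $(1+o(1))\sigma\sqrt{2\log(1/\delta)/n}$. In dimension $2\le d\ll\log(1/\delta)$, Gupta, Hopkins and Price [13] attained this error multiplied by $(1-c)\sqrt{2d/(d+1)}$, for a small absolute $c>0$. They asked whether the Gaussian constant is attainable.

### 1.3 New results

In the **hold-out model**, the candidates are fixed and we observe $(X_t,Y_t)_{t\le n}$. There is an unknown fixed set $\mathcal O$ with $|\mathcal O|\le k$. Each observation outside $\mathcal O$ has law $P$ and is independent of all earlier observations. The outliers are otherwise arbitrary.

Put $L=\log(M/\delta)$ and
$$\Lambda(\delta)=\sqrt{2\log M}+\sqrt{2\log(1/\delta)}+\sqrt k,\qquad \Delta=\frac{\chi^4(L+k)}{n}.$$

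**Theorem 1 (main result).** In the hold-out model, assume Condition H, $0<\delta\le1/2$ and $\Delta\le10^{-8}$. There is an explicit convex combination $\hat f$ of the candidates, computed from the data and $(\tau,\chi,k,\delta)$, such that with probability at least $1-\delta$,
$$R(\hat f)\le\min_jR(f_j)+\big(1+C\Delta^{1/3}\big)\frac{\tau^2}{n}\Big(\sqrt{2\log M}+\sqrt{2\log(2/\delta)}+\sqrt k\Big)^2 .$$
Here $C$ is an absolute constant.

To state optimality, take $d=1$. Let $\mathcal R$ be the infimum of all $x\ge0$ for which some estimator has $\mathbb P(\mathcal E(\hat f)>x)\le\delta$ in every hold-out problem with parameters $(n,M,k,\tau,\chi)$. The estimator may know the parameters and may output any function.

**Theorem 2 (exact minimax constants).** Consider any sequence of parameters with $\chi^4\ge3$, $\delta\le1/4$ and $\Delta\to0$.

(a) If $L\to\infty$ and $k/L\to0$, then
$$\mathcal R\sim\frac{2\tau^2}{n}\Big(\sqrt{\log M}+\sqrt{\log(1/\delta)}\Big)^2.$$

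(b) If $k/L\to\infty$, then $\mathcal R\sim\tau^2k/n$.

The lower bounds use problems satisfying (1) with $\sigma=\tau$ and $\ell_*=0$. In (a), their noise is Gaussian.

So, to first order, finite-variance noise costs no more than Gaussian noise. The first stage of our estimator also works in the full setting of [1], with overlapping training samples.

**Theorem 3.** In the setting of (3), suppose $N\ge32000\chi^4V$. There is a midpoint $\tilde f$ of two candidates, computed from the same blocks and with no tuning parameter other than $V$, such that with probability at least $1-M^2e^{-V/48}$,
$$\ell(\tilde f)\le\ell_*+2560\,\big(\sigma+\chi^2\sqrt{\ell_*}\big)^2\,\frac VN .$$

This removes the $\sqrt{V/N}$ term from (3). The next two results improve on [11] and [13].

**Theorem 4 (Gaussian fixed design).** Let $Y\sim N(\theta,\sigma^2I_n)$ and $f_1,\dots,f_M\in\mathbb R^n$. Given $\sigma$ and $\delta\in(0,1)$, there is an estimator such that, for every $\theta$, with probability at least $1-\delta$,
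$$\frac1n|\hat f-\theta|^2\le\min_j\frac1n|f_j-\theta|^2+\frac{2\sigma^2}{n}\Big(\sqrt{\log M}+\sqrt{\log(1/\delta)}\Big)^2 .$$

This remainder is strictly smaller than (4) unless $\delta=1/M$. It is asymptotically half of (4) when either logarithm dominates the other.

**Corollary 5 (mean estimation).** Consider $n$ i.i.d. vectors in $\mathbb R^d$ with mean $\theta$ and covariance at most $\sigma^2I_d$. Suppose $d=o(\log(1/\delta))$ and $\log(1/\delta)=o(n)$. Given $\sigma$ and $\delta$, there is an estimator such that, with probability at least $1-\delta$,
$$|\hat\theta-\theta|\le(1+o(1))\,\sigma\sqrt{2\log(1/\delta)/n}.$$

**Scope.** Unlike Theorem 3, Theorem 1 needs a common hold-out sample, known bounds $\tau$ and $\chi$, and outliers that do not anticipate later clean observations. When $k\asymp L\to\infty$, our lower bounds show only that it is within a factor $4+o(1)$ of optimal. The constants in the sample-size conditions are not optimized and are larger than those in [1].

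**Sources of ideas.** Screening candidates and taking midpoints come from [4, 8, 9]. Averaging sequentially updated weights is classical [15], and second-order corrections for deviation bounds appear in [6]. The main new ingredient is the weight update of Lemma 6.

## 2. The weight update

Fix $\lambda,\mu>0$ and $\nu\ge0$ with $\lambda+\mu+\nu=1$. These parameters will govern the costs of $\log M$, $\log(1/\delta)$ and $k$, respectively. Put
$$B=\frac{\lambda+2\mu}{3},\qquad A=1-B,\qquad A_0=\frac{2\lambda+\mu}{3}=A-\nu,\qquad u_0=1-\frac{\lambda}{2A}.$$
For $z\in\mathbb R$ and $v\ge0$, define
$$G(z,v)=1-\mu z+\frac\mu2(Bz^2+Av),\qquad U(z,v)=\max\big\{u_0,\;G(z,v)^{-\lambda/\mu}\big\}.$$
We have $G>0$ because $\mu<2B$. Also $2A-\lambda=2\nu+B>0$, so $u_0>0$ and
$$\log U\ge-\log\Big(1+\frac{\lambda}{2A-\lambda}\Big)\ge-\frac{\lambda}{2\nu+B}.\tag{5}$$

**Lemma 6.** If $\mathbb EZ=0$ and $\mathbb EZ^2=v<\infty$, then $\mathbb E\,U(Z,v)\le1$.

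*Proof.* The case $v=0$ is immediate, so assume $v>0$.

*Step 1: a scalar inequality.* Let
$$p(x)=1+\lambda x+\tfrac12\lambda A_0x^2,\qquad q(x)=1-\mu x+\tfrac12\mu Bx^2 .$$
Both are positive, since $\lambda<2A_0$ and $\mu<2B$. The identities $A_0+B=\lambda+\mu$, $B/2-A_0=-\lambda/2$ and $B-A_0/2=\mu/2$ give
$$\Big(\frac{\log p}{\lambda}+\frac{\log q}{\mu}\Big)'=\frac{(1+A_0x)q-(1-Bx)p}{pq}=\frac{A_0B(\lambda+\mu)\,x^3}{2pq}.$$
The function being differentiated therefore has its minimum, zero, at $x=0$. Hence
$$q^{-\lambda/\mu}\le p.\tag{6}$$
For $\lambda=\mu$ this is the inequality behind Catoni's estimator [12]. The limit $\mu\to0$ is an inequality of Delyon [14].

*Step 2: rescaling.* Set
$$K=1+\tfrac12\mu Av,\qquad H=K^{\lambda/\mu},\qquad \xi=Z/K,\qquad \kappa=\mathbb E\xi^2=v/K^2 .$$
Since $K>1$, we have $G(Z,v)\ge Kq(\xi)$. By (6), $G(Z,v)^{-\lambda/\mu}\le p(\xi)/H$. It suffices to prove
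$$\mathbb E\max\{u_0H,\,p(\xi)\}\le H.\tag{7}$$

Define $A'$ by $H=1+\lambda A'\kappa/2$. We claim that
$$A'\ge A,\qquad \frac A{A'}+AA_0\kappa\le H.\tag{8}$$
Put $u=\log K$, $x=\log H=\lambda u/\mu$ and $y=\lambda A\kappa/2$. Since $(K-1)/K\le\log K$,
$$y=\frac\lambda\mu\,\frac{K-1}{K^2}\le\frac xK\le H-1 .$$
Thus $A/A'=y/(H-1)\le1$. Moreover,
$$\frac A{A'}+AA_0\kappa=y\Big(\frac1{e^x-1}+\frac43+\frac{2\mu}{3\lambda}\Big)\le\frac1K\Big(\frac{x}{e^x-1}+\frac43x+\frac23u\Big).$$
We have $x/(e^x-1)\le(1+x/2)^{-1}\le1-x/2+x^2/4$. So the last bracket is at most
$$1+\tfrac56x+\tfrac14x^2+\tfrac23u\le e^{x+u}=HK.$$
This proves (8).

For every real $m$ we have $-m-A'm^2/2\le1/(2A')$. Together with (8), this gives
$$u_0H-p(m)-\frac\lambda2(A'-A_0)(m^2+\kappa)\le\frac{\lambda}{2A}\Big(\frac A{A'}+AA_0\kappa-H\Big)\le0.\tag{9}$$

*Step 3: the cost of the floor $u_0$.* Let $E=\{p(\xi)<u_0H\}$ and $\alpha=\mathbb P(E)$. If $\alpha>0$, put $m=\mathbb E[\xi\mid E]$. By Cauchy–Schwarz,
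$$(\alpha m)^2=\big(\mathbb E[\xi(\mathbf 1_E-\alpha)]\big)^2\le\kappa\,\alpha(1-\alpha),$$
so $\alpha(m^2+\kappa)\le\kappa$. Convexity of $p$, (9) and $A'\ge A_0$ now give
$$\mathbb E\big(u_0H-p(\xi)\big)_+\le\alpha\big(u_0H-p(m)\big)\le\frac\lambda2(A'-A_0)\kappa .$$
The final bound also holds if $\alpha=0$. Adding $\mathbb Ep(\xi)=1+\lambda A_0\kappa/2$ proves (7). ∎

## 3. Aggregating nearby candidates

Let $S$ be a set of indices containing $*$, with $\|f_i-f_j\|\le\rho$ for all $i,j\in S$. Put
$$\bar\tau=\tau+2\chi^2\rho,\qquad (\lambda,\mu,\nu)=\frac{\big(\sqrt{2\log M},\ \sqrt{2\log(1/\delta)},\ \sqrt k\big)}{\Lambda(\delta)}.$$

Start with uniform weights $w_1$ on $S$. At step $t=1,\dots,m$, form the functions
$$g_t=\sum_{j\in S}w_{t,j}f_j,\qquad h_j=f_j-g_t,\qquad W=\sum_{j\in S}w_{t,j}|h_j|^2 .$$
Evaluating them at $X_t$, compute
$$z_j=\frac1{\bar\tau^2}\Big[(Y_t-g_t)\cdot h_j-\frac A2\big(|h_j|^2-W\big)\Big],\qquad v=\sum_{j\in S}w_{t,j}z_j^2,$$
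and update
$$w_{t+1,j}=\frac{w_{t,j}\,U(z_j,v)}{\sum_{i\in S}w_{t,i}\,U(z_i,v)}.$$
Output $\bar g=m^{-1}\sum_{t\le m}g_t$.

**Proposition 7.** In the hold-out model with $m$ observations, under Condition H, with probability at least $1-\delta$,
$$\mathcal E(\bar g)\le\frac{\bar\tau^2\Lambda(\delta)^2+k\max_{j\in S}\mathcal E(f_j)}{m}.$$

*Proof.* Write $U_t$ for the value of $U(z_*,v)$ at step $t$.

*A deterministic bound.* For any observation, $\sum_jw_{t,j}z_j=0$. Apply Lemma 6 to $z_j$ with $j$ drawn from $w_t$. It shows that the denominator of the update is at most one. Thus $w_{t+1,*}\ge w_{t,*}U_t$, and so $\prod_tU_t\le M$. Using (5) at the outliers,
$$\sum_{t\notin\mathcal O}\log U_t\le\log M+\frac{\lambda k}{2\nu+B}.\tag{10}$$

*One clean step.* Fix $t\notin\mathcal O$ and condition on the earlier observations; write $\mathbb E_t$ for the conditional expectation. Let $\pi$ be the probability vector on $S$ given by $\pi_j=Aw_{t,j}+B\mathbf 1_{\{j=*\}}$, and set
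$$\Gamma^2=\sum_j\pi_j\|h_j\|^2=B\|h_*\|^2+A\,\mathbb E_tW .$$
All $\|h_j\|$ are at most $\rho$, so $\Gamma\le\rho$. Since $Y-g_t=(Y-f_*)+h_*$, Condition H and Hölder's inequality give
$$\|(Y-g_t)\cdot h_j\|\le(\tau+\chi^2\rho)\|h_j\|,\qquad \big\||h_j|^2\big\|\le\chi^2\rho\|h_j\|,$$
$$A\|W\|\le A\chi^2\,\mathbb E_tW\le\chi^2\Gamma^2\le\chi^2\rho\,\Gamma .$$
Consequently,
$$\bar\tau^2\|z_j\|\le\big(\tau+\tfrac32\chi^2\rho\big)\|h_j\|+\tfrac12\chi^2\rho\,\Gamma .$$
Minkowski's inequality with respect to $\pi$ yields
$$\mathbb E_t\big[Bz_*^2+Av\big]=\sum_j\pi_j\|z_j\|^2\le\Gamma^2/\bar\tau^2.\tag{11}$$

On the other hand, $\mathcal E(g_t)=2\,\mathbb E_t[(Y_t-g_t)\cdot h_*]-\|h_*\|^2$. Since $A+B=1$, this gives the identity
$$2\bar\tau^2\,\mathbb E_tz_*=\mathcal E(g_t)+\Gamma^2.\tag{12}$$
When (11) and (12) are substituted in $\mathbb E_tG(z_*,v)$, the $\Gamma^2$ terms cancel:
$$\mathbb E_tU_t^{-\mu/\lambda}\le\mathbb E_tG(z_*,v)\le1-\frac{\mu\,\mathcal E(g_t)}{2\bar\tau^2}\le\exp\Big(-\frac{\mu\,\mathcal E(g_t)}{2\bar\tau^2}\Big).$$

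*Conclusion.* By successive conditioning,
$$\mathbb E\prod_{t\notin\mathcal O}U_t^{-\mu/\lambda}\exp\Big(\frac{\mu\,\mathcal E(g_t)}{2\bar\tau^2}\Big)\le1 .$$
By Markov's inequality and (10), with probability at least $1-\delta$,
$$\sum_{t\notin\mathcal O}\mathcal E(g_t)\le\bar\tau^2\Big(\frac{2\log M}{\lambda}+\frac{2\log(1/\delta)}{\mu}+\frac{2k}{2\nu+B}\Big)\le\bar\tau^2\Lambda(\delta)^2 .$$
Convexity gives $\mathcal E(g_t)\le\max_{j\in S}\mathcal E(f_j)$ for $t\in\mathcal O$, and also $\mathcal E(\bar g)\le m^{-1}\sum_t\mathcal E(g_t)$. ∎

## 4. Screening, and proofs of Theorems 1 and 3

We use the standard median-of-means bound.

**Lemma 8.** Let $\varphi\in L_2(P)$, and take $V$ disjoint blocks, each with at least $b$ i.i.d. observations from $P$. With probability at least $1-e^{-V/48}$, however at most $V/3$ observations are altered, the median of the block means of $\varphi$ is within $4\|\varphi\|/\sqrt b$ of $\mathbb E\varphi$.

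*Proof.* By Chebyshev's inequality, an unaltered block mean misses this interval with probability at most $1/16$. By Hoeffding's inequality, the probability that at least $V/6$ of them miss it is at most $e^{-2V(5/48)^2}\le e^{-V/48}$. Otherwise, after any alteration, more than half the block means lie in the interval. ∎

To apply the lemma with outliers, fill their positions with independent draws from $P$ and regard the actual data as an alteration.

For $i<j$, use the blocks assigned to that pair to form median-of-means estimates

- $T_{ij}$ of $\mathbb E\big[|Y-f_i|^2-|Y-f_j|^2\big]$, and
- $D_{ij}$ of $\mathbb E|f_i-f_j|^2$.

Set $T_{ji}=-T_{ij}$, $D_{ji}=D_{ij}$ and $T_{ii}=D_{ii}=0$. Define
$$s_i=\max_j\Big(T_{ij}-\frac{D_{ij}}{10}\Big)\ge0,\qquad \Psi(i,j)=s_i+s_j-\frac{D_{ij}}5 .$$
Let $\tilde f=(f_i+f_j)/2$ for a pair $(i,j)$ minimizing $\Psi$, where $i=j$ is allowed.

Let $\Omega$ be the event that all these estimates have the accuracy stated in Lemma 8. If $V\ge3k$, a union bound gives $\mathbb P(\Omega)\ge1-M^2e^{-V/48}$. For random candidates as in [1], we condition on $(f_i,f_j)$ separately for each pair before taking the union bound.

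**Lemma 9.** Assume Condition H and $b\ge8000\chi^4$, and put $r=320\tau^2/b$. On $\Omega$:

(a) $\mathcal E(\tilde f)\le2r$.

(b) If $\min\Psi<-11r$, then $\mathcal E(\tilde f)\le0$.

(c) If $\min\Psi\ge-11r$, then $S=\{j:s_j\le r\}$ contains $*$, and all $i,j\in S$ satisfy $\|f_i-f_j\|^2\le70r$ and $\mathcal E(f_j)\le15r$.

*Proof.* Put $d_{ij}=\|f_i-f_j\|$ and $\epsilon=4/\sqrt b$. Then $\epsilon\chi^2\le1/22$ and $r=20\epsilon^2\tau^2$. On $\Omega$,
$$\tfrac{21}{22}d_{ij}^2\le D_{ij}\le\tfrac{23}{22}d_{ij}^2.\tag{13}$$
For $h=f_j-f_*$ we have $|Y-f_j|^2-|Y-f_*|^2=|h|^2-2(Y-f_*)\cdot h$. Hence
$$|T_{j*}-\mathcal E(f_j)|\le\frac{d_{j*}^2}{22}+2\epsilon\tau d_{j*}\le\Big(\frac1{22}+\frac1{20}\Big)d_{j*}^2+r\le\frac{D_{j*}}{10}+r .$$
Since $\mathcal E(f_j)\ge0$ and $T$ is antisymmetric, it follows that
$$s_*\le r,\qquad \mathcal E(f_j)\le s_j+\frac{D_{j*}}5+r\quad\text{for all }j.\tag{14}$$

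Let $(i,j)$ be the minimizing pair. Comparing it with $(i,*)$ and $(*,j)$ gives
$$s_j+\frac{D_{i*}}5\le r+\frac{D_{ij}}5,\qquad s_i+\frac{D_{j*}}5\le r+\frac{D_{ij}}5 .$$
Add these inequalities and use (14), the parallelogram identity and (13):
$$\mathcal E(\tilde f)=\frac{\mathcal E(f_i)+\mathcal E(f_j)}2-\frac{d_{ij}^2}4\le2r+\Big(\frac15-\frac{11}{46}\Big)D_{ij}\le2r-\frac{D_{ij}}{26}.$$
This proves (a). In case (b), $s_i,s_j\ge0$ forces $D_{ij}>55r$, so the last expression is negative.

In case (c), any $i,j\in S$ satisfy $D_{ij}=5(s_i+s_j-\Psi(i,j))\le65r$. The claims follow from (13) and (14). ∎

**Proof of Theorem 3.** Take $b=N/(4V)$. Neither $\tilde f$ nor $\Omega$ involves $\tau$ or the index $*$. So on $\Omega$ we may apply Lemma 9(a) to the realized candidates, with $\tau$ given by (2). This gives $\ell(\tilde f)-\ell_*\le2r=2560\tau^2V/N$. ∎

**Proof of Theorem 1.** Put
$$V=\max\{3k,\lceil96L\rceil\},\qquad b=\lceil\chi^4\Delta^{-2/3}\rceil,\qquad r=320\tau^2/b .$$
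Then $b\ge8000\chi^4$ and $V\le97(L+k)$. Also $Vb\le194\Delta^{1/3}n<n/2$. The estimator is defined as follows.

1. Split the first $Vb$ observations into $V$ blocks of size $b$, and compute $\Psi$.
2. If $\min\Psi<-11r$ or $S=\{j:s_j\le r\}$ is empty, output $\tilde f$.
3. Otherwise, run the algorithm of Section 3 on the remaining observations, with this $S$, with $\rho=\sqrt{70r}$, and with $\delta/2$ in place of $\delta$.

We have $\mathbb P(\Omega^c)\le M^2e^{-2L}=\delta^2\le\delta/2$. On $\Omega$, the set $S$ is nonempty by (14). So if the procedure stops at step 2, Lemma 9(b) gives $\mathcal E(\hat f)\le0$.

Otherwise, condition on the first $Vb$ observations. On $\Omega$, Lemma 9(c) allows us to apply Proposition 7. The choice of $b$ gives
$$\bar\tau\le(1+300\Delta^{1/3})\,\tau,\qquad \max_{j\in S}\mathcal E(f_j)\le15r\le4800\,\Delta^{2/3}\tau^2 .$$
Since $k\le\Lambda(\delta/2)^2$, with conditional probability at least $1-\delta/2$,
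$$\mathcal E(\hat f)\le\frac{(1+300\Delta^{1/3})^2+4800\Delta^{2/3}}{1-194\Delta^{1/3}}\cdot\frac{\tau^2\Lambda(\delta/2)^2}{n}.$$
For $\Delta\le10^{-8}$, the first factor is at most $1+C\Delta^{1/3}$. ∎

## 5. Proof of Theorem 2

The upper bounds follow from Theorem 1. We prove the lower bounds.

**Part (a).** Let $X=(X^1,\dots,X^M)$ be uniform on $\{-1,1\}^M$. Linear functions of $X$ satisfy $\|h\|_4^4\le3\|h\|^4$. We use linear candidates, no outliers, and $Y=f_*(X)+\tau\xi$ with independent $\xi\sim N(0,1)$. Condition H and (1) hold, and $\mathcal E(f)=\|f-f_*\|^2$.

Let $\bar\Phi$ be the standard normal upper tail and $\zeta=\bar\Phi^{-1}$. For $a>0$, write $\beta=a\sqrt n/\tau$.

*Many candidates.* We use the hypothesis-testing converse of channel coding [16]. Fix an integer $J\ge2$, assume $M\ge2J$, and take $f_j=aX^j$. For any function $f$, the average of $\|f-f_j\|^2$ over $J$ distinct indices is at least $(1-1/J)a^2$. Hence fewer than $J$ of the events
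$$E_j=\{\|\hat f-f_j\|^2<(1-1/J)a^2\}$$
can occur together.

Let $\mathbb P_j$ be the law of the sample when $f_*=f_j$, and let $\mathbb P_0$ be its law when $Y=\tau\xi$. Some $j$ has $\mathbb P_0(E_j)\le J/M$. The log-likelihood ratio of $\mathbb P_j$ to $\mathbb P_0$ is $\beta Z-\beta^2/2$, where
$$Z=\frac1{\tau\sqrt n}\sum_tX_t^jY_t$$
is $N(0,1)$ under $\mathbb P_0$ and $N(\beta,1)$ under $\mathbb P_j$. By the Neyman–Pearson lemma,
$$\mathbb P_j(E_j^c)\ge\bar\Phi\big(\beta-\zeta(J/M)\big).$$
This exceeds $\delta$ whenever $\beta<\zeta(J/M)+\zeta(\delta)$. Therefore
$$\mathcal R\ge\Big(1-\frac1J\Big)\frac{\tau^2}{n}\big(\zeta(J/M)+\zeta(\delta)\big)^2.\tag{15}$$

*Two candidates.* For any $M\ge2$, take the candidates $\pm aX^1$, with repetitions. The two events $\{\|\hat f\mp aX^1\|<a\}$ are disjoint. Any test between the two models has error probabilities summing to at least $2\bar\Phi(\beta)$. Hence
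$$\mathcal R\ge\tau^2\zeta(\delta)^2/n.\tag{16}$$

By standard normal tail estimates, $\zeta(p)-\sqrt{2\log(1/p)}$ is bounded on $(0,1/2]$. Use (15) if $M\ge2J$ and (16) otherwise. In both cases,
$$\frac{\sqrt{n\mathcal R}}{\tau}\ge\sqrt{1-1/J}\,\Big(\sqrt{2\log M}+\sqrt{2\log(1/\delta)}\Big)-C_J,$$
where $C_J$ depends only on $J$. Let $L\to\infty$ and then $J\to\infty$.

**Part (b).** Here $k\to\infty$. Fix $\eta\in(0,1)$, and put $p=(1-\eta)k/n$ and $a=\tau\sqrt p$. Let $X$ be constant and take the constant candidates $\pm a$, with repetitions.

Under $P_\pm$, let $Y=\pm a/p$ with probability $p$, and $Y=0$ otherwise. The mean is $\pm a$ and the variance is at most $\tau^2$, so Condition H and (1) hold. The law
$$Q=\frac1{1+p}P_\pm+\frac p{1+p}\operatorname{Dirac}(\mp a/p)$$
is the same for both signs. So for either sign, $Q^n$ is a mixture of hold-out samples, with $|\mathcal O|$ distributed as $\operatorname{Bin}(n,p/(1+p))$. By Chebyshev's inequality, $|\mathcal O|\le k$ with probability $1-o(1)$.

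If $\mathcal R<a^2$, some estimator gives each of the disjoint events $\{|\hat f\mp a|<a\}$ a $Q^n$-probability of at least $(1-\delta)(1-o(1))$. This eventually exceeds $1/2$, which is impossible. Thus eventually $\mathcal R\ge(1-\eta)\tau^2k/n$. Let $\eta\to0$. ∎

## 6. Proof of Theorem 4

We use a continuous-time version of Section 3, related to Eldan's stochastic localization [17]. Rescale so that $\sigma=1$, and write
$$\mathcal E(g)=|g-\theta|^2-|f_*-\theta|^2,$$
where $f_*$ is a candidate closest to $\theta$. Take $\lambda+\mu=1$ with $\lambda:\mu=\sqrt{\log M}:\sqrt{\log(1/\delta)}$.

For $t\in[0,1]$, let $Z_t$ be $tY$ plus an independent standard Brownian bridge in $\mathbb R^n$. Then $Z_t=t\theta+W_t$, where $W$ is a standard Brownian motion. Define $x(t)\in\mathbb R^M$ by $x(0)=0$ and
$$dx_j=\lambda h_j\cdot(dZ_t-g_t\,dt)-\frac{\lambda^2}2|h_j|^2dt,\qquad g_t=\frac{\sum_je^{x_j}f_j}{\sum_je^{x_j}},\qquad h_j=f_j-g_t .$$
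The coefficients are bounded and Lipschitz in $x$. So there is a unique strong solution, which is a function of the path $Z$ not involving $\theta$.

By Itô's formula,
$$d\sum_je^{x_j}=\lambda\sum_je^{x_j}h_j\cdot(dZ_t-g_t\,dt)=0,$$
so $x_*(1)\le\log M$. Since $\mathcal E(g_t)=2h_*\cdot(\theta-g_t)-|h_*|^2$, this inequality rearranges to
$$\frac\mu2\int_0^1\mathcal E(g_t)\,dt\le\frac\mu\lambda\log M-\mu\int_0^1h_*\cdot dW_t-\frac{\mu^2}2\int_0^1|h_*|^2dt .$$
The exponential of the sum of the last two terms has expectation one, because $h_*$ is bounded.

Let $\hat f=\mathbb E\big[\int_0^1g_t\,dt\mid Y\big]$, the expectation being over the bridge. Jensen's inequality gives
$$\mathbb E\exp\big(\mu\,\mathcal E(\hat f)/2\big)\le M^{\mu/\lambda}.$$
By Markov's inequality, with probability at least $1-\delta$,
$$\mathcal E(\hat f)\le\frac{2\log M}\lambda+\frac{2\log(1/\delta)}\mu=2\Big(\sqrt{\log M}+\sqrt{\log(1/\delta)}\Big)^2 .\qquad∎$$

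## 7. Proof of Corollary 5

We use the theorem of Lugosi and Mendelson [18]. For an absolute constant $C$, given $m\ge C\log(2/\delta)$ i.i.d. vectors with covariance $\Sigma$, there is a mean estimator whose error is at most
$$C\sqrt{\big(\operatorname{tr}\Sigma+\|\Sigma\|_{\rm op}\log(2/\delta)\big)/m}$$
with probability at least $1-\delta/2$.

Put $\varepsilon_n=\sigma\sqrt{\log(1/\delta)/n}$ and fix $\eta\in(0,1/2)$. For large $n$, the first $\lceil\eta n\rceil$ observations give an estimate $\theta_0$ such that, with probability at least $1-\delta/2$,
$$|\theta_0-\theta|\le\rho_0:=C'\varepsilon_n/\sqrt\eta .$$
Here $C'\ge1$ is absolute. Condition on these observations and on this event.

Take as candidates the points of an $\eta\varepsilon_n$-net of the ball with centre $\theta_0$ and radius $\rho_0$, viewed as constant functions. By the volume bound, we can arrange that
$$\log M\le d\log(1+2C'\eta^{-3/2})=o(\log(1/\delta)).$$

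For constant $f$ we have $R(f)-R(\theta)=|f-\theta|^2$, so $|f_*-\theta|\le\eta\varepsilon_n$. For constant $h$,
$$\mathbb E\big((Y-f_*)\cdot h\big)^2\le(\sigma^2+\eta^2\varepsilon_n^2)\,|h|^2 .$$
Thus Condition H holds with $\chi=1$ and $\tau^2=\sigma^2+\eta^2\varepsilon_n^2$.

Apply Proposition 7 to the remaining observations, using all candidates, $\rho=2\rho_0$, $k=0$ and $\delta/2$. Then $\bar\tau=(1+o(1))\sigma$, and with overall probability at least $1-\delta$,
$$|\bar g-\theta|^2\le\Big(\eta^2+\frac{2+o(1)}{1-\eta}\Big)\varepsilon_n^2 .$$
The $o(1)$ term does not depend on the distribution. Letting $\eta\to0$ sufficiently slowly proves the claim. ∎
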